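\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Sr}{\mathsf{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\LO}{\mathfrak{L}_{\mathsf{S}}\mathcal{O}}
\newcommand{\Qft}{\mathfrak{Qft}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
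\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}

\title{\Large\textsc{The homotopy time-slice axiom in locally covariant Quantum Field Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\infty$-categorical localization of the category of globally hyperbolic $m$-manifolds at the Cauchy morphisms is an ordinary category. From this we compute the localized operad behind Carmona's model structures for locally covariant quantum field theories. It follows that the homotopy time-slice axiom can be strictified for all additive theories in every dimension, whereas for $m\geq 3$ it cannot be strictified in general. We also show that Carmona's comparison with theories on spacetimes diffeomorphic to $\RR^m$ extends to all Cauchy morphisms exactly when $m\leq 2$.
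\end{abstract}

\tableofcontents

\section{Introduction}

Dynamics enters algebraic quantum field theory (AQFT) through the \emph{time-slice axiom}: an embedding of spacetimes whose image contains a Cauchy surface should induce an isomorphism between algebras of observables. The locally covariant formulation \cite{BFV} imposes this axiom on the whole category $\Loc_m$ of globally hyperbolic $m$-manifolds, so that time evolutions for different metrics can be compared. Gauge theories take values in chain complexes, and for them Cauchy morphisms only induce quasi-isomorphisms \cite{BBS}. This weaker condition is the \emph{homotopy time-slice axiom}.

We start from the work of Carmona \cite{C}. For any orthogonal category and any set of maps $\Sr$, \cite[Theorem A]{C} presents the theories satisfying the homotopy time-slice axiom as algebras over a homotopical localization $\LO$ of the AQFT operad of \cite{BSW}. This operad is given only by a universal property, and two problems depend on knowing more about it.

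The first is the \emph{strictification problem} \cite{BS,C}: is every such theory weakly equivalent to one satisfying the strict axiom? Benini, Carmona and Schenkel \cite{BCS} gave a positive answer for a fixed spacetime, for conformal theories in dimension two, for connected spacetimes of dimension one and, extending \cite{BFS}, for a single relative Cauchy evolution. They left open the case of $\Loc_m$ with $m\geq2$. Further results over a fixed spacetime were obtained in \cite{BCGS,ACP}, notably by a calculus of fractions. No such calculus is available for $\Loc_m$, since two Cauchy extensions of a spacetime need not embed in a common one.

The second problem concerns \cite[Theorem C]{C}, which compares theories on a category with theories on a full subcategory under the hypothesis that $\Sr$ lies in the subcategory. For the spacetimes diffeomorphic to $\RR^m$ inside $\Loc_m$, it is left open in \cite[Section 5.2]{C} whether $\Sr$ may consist of all Cauchy morphisms.

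From now on $\Sr$ is the set of Cauchy morphisms of $\Loc_m$, the ordinary localization of $\Loc_m$ at $\Sr$ is denoted $\Z$, and $\kk$ is a field of characteristic $0$. Our first result deals with unary operations.

\begin{main}[Theorem \ref{thm:cat}]\label{A}
For every $m$, the $\infty$-categorical localization of $\Loc_m$ at $\Sr$ is equivalent to $\Z$.
\end{main}

By \cite[Proposition 1.3.4.25]{HA}, the time-slice axiom can therefore be strictified for functors from $\Loc_m$ to any combinatorial model category, for instance to complexes or to dg algebras. What remains is its interaction with Einstein causality, and this is described by the next result.

\begin{main}[Theorem \ref{thm:operad}]\label{B}
The homology $H_*(\LO(U_1,\dots,U_n;N);\kk)$ is computed by an explicit complex whose component of degree $n-r$ is
$$\bigoplus_{(B_1,\dots,B_r)}\kk\Big[\prod_{s=1}^r\Z\Big(\bigsqcup_{i\in B_s}U_i,\,N\Big)\Big],$$
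where the sum runs over the ordered partitions of $\{1,\dots,n\}$ into $r$ blocks.
\end{main}

Following \cite{BPS}, call a theory \emph{additive} if its value on a spacetime is, up to quasi-isomorphism, the colimit of its values on relatively compact regions. Theories built from compactly supported smeared fields, such as the one in \cite{BBS}, are of this kind.

\begin{main}[Theorems \ref{thm:add} and \ref{thm:fail}]\label{Cc}
Consider AQFTs over $\Loc_m$ with values in complexes over $\kk$.
\begin{itemize}
\item For every $m$, each additive theory satisfying the homotopy time-slice axiom is weakly equivalent to one satisfying the strict axiom. In fact, the two axioms define the same homotopy theory of additive AQFTs.
\item For every $m\geq3$, some theory satisfying the homotopy time-slice axiom is not weakly equivalent to any theory satisfying the strict axiom.
\end{itemize}
Both statements also hold if spacetimes are required to be connected.
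\end{main}

This settles the strictification problem for $m\geq3$, and for additive theories in all dimensions. We do not decide it for non-additive theories with $m=2$; Corollary \ref{cor:crit} reduces that case to a question about the ordinary category $\Z$.

Finally, we solve the second problem. Let $\Loc_{m,\diamond}$ be the full subcategory of spacetimes diffeomorphic to $\RR^m$, and let $\Sr_\diamond$ be its set of Cauchy morphisms.

\begin{main}[Theorem \ref{thm:diamond}]\label{Dd}
The Quillen adjunction
$\Qft_{\mathsf h\Sr_\diamond}(\Loc_{m,\diamond}^\perp)\rightleftarrows\Qft^{\diamond}_{\mathsf h\Sr}(\Loc_m^\perp)$
of \cite{C} is a Quillen equivalence if and only if $m\leq2$.
\end{main}

Three classical ideas are adapted in the proofs. We glue developments into a non-Hausdorff manifold, as in Choquet-Bruhat and Geroch \cite{CBG}. Our permutohedral resolution is a multilinear form of the Koszul property of partially commutative algebras \cite{Fr}; see \cite{PRW} for its relation to diagonal arrangements. The invariant behind the negative results is modelled on Fox's derivatives \cite{Fox}.

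\paragraph{Outline:} Section \ref{s:pre} fixes conventions. Sections \ref{s:cat} and \ref{s:op} localize the category of spacetimes and the operad, respectively. Additive theories are treated in Section \ref{s:add}, and the counterexample to strictification is built in Section \ref{s:fail}. Section \ref{s:dia} proves Theorem \ref{Dd}.

\section{Locally covariant quantum field theories}\label{s:pre}

\subsection{Spacetimes}

Fix $m\geq1$. A \emph{spacetime} is a non-empty, oriented and time-oriented, globally hyperbolic Lorentzian $m$-manifold, not necessarily connected. A \emph{region} is a causally convex open subset. The morphisms of $\Loc=\Loc_m$ are the isometric embeddings onto regions which preserve both orientations. As usual, we replace $\Loc$ by an equivalent small category.

A region $A$ is \emph{past} if $J^-(A)=A$. It is \emph{Cauchy} if every inextendible causal curve meets it, or equivalently if it contains a Cauchy surface. We write $A\perp B$ for causal disjointness and $A\Subset M$ for a relatively compact region. The empty region is allowed, and we put $X(\emptyset)=\emptyset$ for every functor $X\colon\Loc\to\mathsf{Set}$.

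We freely use the following facts \cite{ON,BGP,BeSa}. A spacetime has a smooth spacelike Cauchy surface $\Sigma$, which every inextendible causal curve meets exactly once; all Cauchy surfaces below are chosen of this kind. If $K$ and $K'$ are compact, then $J^\pm(K)$ is closed, and $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact. A past- or future-inextendible causal curve lies in no compact set. If $O$ is open, so is $J^\pm(O)$.

\begin{lem}\label{lem:gh}
Let $R$ be a Hausdorff, second countable, oriented and time-oriented Lorentzian manifold. Let $B\subseteq R$ be open, causally convex, globally hyperbolic and met by every inextendible causal curve. Then $R$ is a spacetime and $B$ is a Cauchy region.
\end{lem}
\begin{proof}
An inextendible causal curve of $R$ meets $B$ in a single inextendible curve of $B$. So a Cauchy surface of $B$ is a Cauchy surface of $R$, and $R$ is globally hyperbolic by \cite[Corollary 14.39]{ON}.
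\end{proof}

Disjoint union descends along the localization $\lambda\colon\Loc\to\Z$. In the pushforward orthogonality relation on $\Z$, two morphisms $f_i\colon U_i\to N$ are orthogonal precisely when they are the restrictions of a morphism $U_1\sqcup U_2\to N$ of $\Z$.

\subsection{Operads and homotopy theory}

Let $\D$ be $\Loc$ or $\Z$. An AQFT over $\D$ is a functor to dg $\kk$-algebras such that the images of orthogonal morphisms commute. Gradings are homological. AQFTs are the algebras over an operad $\Op_\D$ \cite{BSW}. An operation $(U_1,\dots,U_n)\to N$ is a tuple of morphisms $U_i\to N$ with a total order, up to exchanging adjacent orthogonal entries. For a family $\V=(\V_U)_U$ of complexes, the free theory is
$$\F_\D(\V)(N)=\bigoplus_{n\geq0}\Big(\bigoplus_{U_1,\dots,U_n}\kk\Op_\D(\ul U;N)\otimes\V_{U_1}\otimes\dots\otimes\V_{U_n}\Big)_{\Sigma_n}.$$
We omit the subscript for $\D=\Loc$, and write $\kk[r]_U$ for one generator of degree $r$ at $U$.

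Let $\mathcal Q$ be the $\infty$-category underlying the projective model structure on AQFTs over $\Loc$. Its sifted colimits are computed on underlying complexes \cite[Section 7]{PS}. Hence every object is a sifted colimit of free theories, whose generators may be taken with zero differential. We use the following results of Carmona.

\begin{thm}[{\cite[Theorem A, Section 3 and Appendix A]{C}}]\label{thm:carmona}
The projective model category $\Qft_{\mathsf h\Sr}(\Loc^\perp)$ of $\LO$-algebras presents the localization of $\mathcal Q$ at the maps $\F(\kk[r]_{U'})\to\F(\kk[r]_U)$ induced by Cauchy morphisms $U\to U'$. The local objects are the theories satisfying the homotopy time-slice axiom. The ordinary localization $\pi_0\LO$ is $\Op_\Z$, whose algebras are the theories satisfying the strict axiom.
\end{thm}

Only $\infty$-categories will be used, so it does not matter that the Bousfield localization in \cite{C} is a semimodel category.

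\begin{notat}
We denote by $L\colon\mathcal Q\to\mathcal Q$ the localization functor. The map $\Op\to\Op_\Z$ induces an adjunction $\LL\lambda_\sharp\dashv\lambda^*$, whose unit factors through a natural map
$$\kappa_\A\colon L\A\longrightarrow\lambda^*\LL\lambda_\sharp\A.$$
Its source and target preserve sifted colimits in $\A$. A theory is \emph{strictifiable} if it is weakly equivalent to $\lambda^*\B$ for some $\B$.
\end{notat}

\paragraph{Connected spacetimes.} A theory $\A$ defined on connected spacetimes extends to $\Loc$ by
\begin{equation}\label{eq:tensor}
\iota_\sharp\A(M)=\bigotimes_{M_i\in\pi_0M}\A(M_i),
\end{equation}
where an infinite tensor product is the colimit of the finite ones. Since distinct components are causally disjoint, $\iota_\sharp$ is a fully faithful left adjoint to restriction. Both adjoints preserve weak equivalences and the two time-slice axioms, because Cauchy morphisms are bijective on components. Consequently $\iota_\sharp$ commutes with $L$, and $\A$ is strictifiable if and only if $\iota_\sharp\A$ is. Moreover, $\iota_\sharp$ preserves additivity.

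\section{Time-slice localization of spacetimes}\label{s:cat}

The mapping spaces of the $\infty$-categorical localization are obtained by localizing the functors $\Loc(U,-)$. We do this by inverting future and past extensions alternately. The following property is preserved at each step and keeps the functor set-valued.

\begin{defn}\label{def:supp}
A functor $X\colon\Loc\to\mathsf{Set}$ \emph{has supports} if, whenever $A$, $B$ and $A\cup B$ are regions of $M$, the map $X(A\cap B)\to X(A)\times_{X(M)}X(B)$ is surjective.
\end{defn}

Taking $A=B$ shows that $X$ sends all morphisms to injections. The condition then reads $X(A)\cap X(B)=X(A\cap B)$ inside $X(M)$. It is invariant under time reversal, and $\Loc(U,-)$ satisfies it.

\subsection{Branches}

Let $\Sr^+$ be the set of Cauchy morphisms whose image is a past region. A \emph{branch} over $N$ is a diagram $b=(P\supseteq A\to N)$ in $\Loc$ with $A\to P$ in $\Sr^+$. We regard $A$ as a region of both $P$ and $N$. A morphism of branches is a morphism $P\to P'$ sending $A$ into $A'$ over $N$. An isometry is determined by its restriction to an open set meeting every component, so branches form a preorder. For a functor $X$ from $\Loc$ to spaces, define
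$$T^+X(N)=\colim_{(P\supseteq A\to N)}X(P),$$
the colimit being taken in the $\infty$-category of spaces. Time reversal gives $\Sr^-$ and $T^-$.

\begin{lem}\label{lem:T}
The natural map $X\to T^+X$, given by the branch $(N\supseteq N\to N)$, is an $\Sr$-local equivalence.
\end{lem}
\begin{proof}
Regard $\Sr^+$ as a full subcategory of the arrow category of $\Loc$, with source and target functors $s,t$. Then $T^+X$ is the left Kan extension $s_!t^*X$. The functor $t^*$ is fully faithful, because $t$ has the fully faithful right adjoint $M\mapsto\mathrm{id}_M$. If $Y$ inverts $\Sr$, then $s^*Y\simeq t^*Y$, and so
$$\Map(T^+X,Y)\simeq\Map(t^*X,t^*Y)\simeq\Map(X,Y).$$
The composite is evaluation on identity arrows, that is, restriction along $X\to T^+X$.
\end{proof}

Call a branch \emph{complete} if $A$ is a past region of $N$.

\begin{lem}\label{lem:complete}
For a branch $b$, the space $\widehat P=P\cup_AJ^-_N(A)$ is a spacetime containing $P$ as a region, and $\widehat b=(\widehat P\supseteq J_N^-(A)\to N)$ is the least complete branch above $b$. If $b\leq b'$ are both complete, then $P$ is a past region of $P'$.
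\end{lem}
\begin{proof}
Put $B=J_N^-(A)$. If $\widehat P$ were not Hausdorff, some sequence $a_n\in A$ would converge both to $p\in P\setminus A$ and to $q\in B\setminus A$. There are $p^-,q^+\in A$ with $p^-\ll p$ in $P$ and $q\ll q^+$ in $N$. By causal convexity, $a_n$ eventually lies in the compact set $J_A^+(p^-)\cap J_A^-(q^+)$. So it has a limit point in $A$, which is impossible.

Since $A$ is a past set in $P$ and a future set in $B$, the subset $B$ is past and $P$ is future in $\widehat P$. An inextendible causal curve meeting $P$ meets $A$. Hence Lemma \ref{lem:gh} applies to $B\subseteq\widehat P$.

Now let $b\leq b'$ with $b'$ complete. A causal curve entering $P$ from the past enters through $A$. Thus $J^-_{P'}(P)=P\cup J^-_{P'}(A)$, and the two pieces intersect in $A$. As $A'$ is past in both $P'$ and $N$, we have $J^-_{P'}(A)=J_N^-(A)$. Therefore $J^-_{P'}(P)=\widehat P$, which gives both remaining claims.
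\end{proof}

\begin{lem}\label{lem:discrete}
If $X$ has supports, then $T^+X(N)$ is a set. Two pairs $(b_i,x_i)$, with $b_i$ complete and $x_i\in X(P_i)$, represent the same element if and only if they have a common lower bound of the same kind.
\end{lem}
\begin{proof}
Complete branches are cofinal by Lemma \ref{lem:complete}. So $T^+X(N)$ is the classifying space of the preorder of such pairs. Suppose that $(b_1,x_1)$ and $(b_2,x_2)$ lie below $(b,x)$. Then $P_1$ and $P_2$ are past regions of $P$, so their union is a region, and $x\in X(P_1\cap P_2)$. Moreover, $A_1\cap A_2$ is a Cauchy past region of $P_1\cap P_2$, because the past end of an inextendible causal curve lies in both $A_1$ and $A_2$. This gives a common lower bound. By induction along zigzags, every component of the preorder is downward directed, and hence contractible.
\end{proof}

\subsection{Sheets}

Let $N^+$ be the colimit of the spaces $P$ over all complete branches. The underlying-set functor has supports, so Lemma \ref{lem:discrete} applies to it. It shows that each $P$ embeds openly in $N^+$, and that two of them overlap isometrically along a past region of each. Thus $N^+$ is a Lorentzian manifold, in general neither Hausdorff nor second countable.

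We call the images of complete branches \emph{sheets}; one of them is $N$. A past-directed causal curve starting in a sheet stays in it, as one sees by subdividing the curve into pieces contained in sheets. For an arbitrary branch, $P$ is a region of the sheet $\widehat P=J^-(P)$, and $\widehat P\setminus P\subseteq N$.

\begin{lem}\label{lem:sheet}
Let $R$ be an open past subset of a finite union of sheets. If $R$ is Hausdorff, then $(R\supseteq R\cap N\to N)$ is a complete branch. In particular, $R$ is a sheet.
\end{lem}
\begin{proof}
The set $R\cap N$ is a past region of $N$. Take an inextendible causal curve of $R$ and a sheet $P$ containing one of its points. To the past of that point the curve lies in $P$. It is past-inextendible there, since $R$ is a past set, so it meets $A\subseteq N$. Now apply Lemma \ref{lem:gh}.
\end{proof}

Let $X$ have supports and put $Y=T^+X$. By Lemma \ref{lem:discrete}, the sets $X(R)$ for sheets $R$ are subsets of $Y(N)$, they cover $Y(N)$, and
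\begin{equation}\label{eq:cap}
X(R)\cap X(R')=X(R\cap R').
\end{equation}
We likewise regard $X(E)$ as a subset of $Y(N)$ for every region $E$ of a sheet.

\begin{defn}
Let $O\subseteq N$ be a region and $R$ a sheet. An open set $E$ with $R\cap O\subseteq E\subseteq R$ is \emph{$O$-based} if every past-inextendible causal curve of $R$ starting in $E$ stays in $E$ until it reaches $O$.
\end{defn}

Unions of $O$-based sets are $O$-based. If $(P\supseteq A\to O)$ is a branch with $P\subseteq R$, then $P\cup(R\cap O)$ is $O$-based.

\begin{lem}\label{lem:based}
An $O$-based set $E$ is a region of $R$, and $(E\supseteq R\cap O\to O)$ is a branch. In particular, $X(E)$ lies in the image of $Y(O)\to Y(N)$.
\end{lem}
\begin{proof}
Take a past-inextendible causal curve starting at $q\in E$ and passing through $p\in E$. It stays in $E$ until it reaches a point $o\in O$. If $p$ comes after $o$, the curve reaches another point $o'\in O$ at or after $p$. The segment from $o$ to $o'$ lies in $N$, hence in $O$. In either case the segment from $q$ to $p$ lies in $E$. Taking $q\in O$ shows that $R\cap O$ is past in $E$, and it is Cauchy by definition.
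\end{proof}

\begin{lem}\label{lem:trim}
Let $(P\supseteq A\to N)$ be a branch, $R$ a sheet, and $B\subseteq N$ a past region containing $\widehat P\setminus P$. Then $X(P)\cap X(R)\subseteq X(P\cap(R\cup B))$.
\end{lem}
\begin{proof}
The set $Q=\widehat P\cap(R\cup B)$ is a past region of $\widehat P$. By \eqref{eq:cap}, $X(P)\cap X(R)\subseteq X(Q)$. Since $P\cup Q=\widehat P$, we have $X(P)\cap X(Q)=X(P\cap Q)$.
\end{proof}

Note that $P'=P\cap(R\cup B)$ is a past region of $P$, so $(P'\supseteq A\cap P'\to N)$ is a smaller branch.

\begin{prop}\label{prop:step}
If $X$ has supports, then $Y=T^+X$ has supports and inverts $\Sr^+$.
\end{prop}
\begin{proof}
Let $N_1$, $N_2$ and $N_1\cup N_2$ be regions of $N$. Let $y_i\in Y(N_i)$ have the same image $y\in Y(N)$, and represent $y_i$ on a branch $(P_i\supseteq A_i\to N_i)$. Then $y\in X(P_1)\cap X(P_2)$. Put $R_0=\widehat P_1\cap\widehat P_2$ and
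$$R=R_0\cup(\widehat P_1\cap N)\cup(\widehat P_2\cap N).$$
Any two points of $R$ lie together in $\widehat P_1$, in $\widehat P_2$ or in $N$. So $R$ is Hausdorff, hence a sheet. By Lemma \ref{lem:trim} with $B=N$, we may shrink the $P_i$ so that they lie in $R$, without changing the $y_i$.

The set $E_i=P_i\cup(R\cap N_i)$ is $N_i$-based. So $E_1\cup E_2$ is $(N_1\cup N_2)$-based, and therefore a region. Hence $y\in X(E_1\cap E_2)$.

We claim that $E_1\cap E_2$ is $(N_1\cap N_2)$-based. A past-inextendible causal curve starting in it stays in $E_i$ until it reaches some $o_i\in N_i$. Say that $o_1$ comes first. The segment from $o_1$ to $o_2$ is connected and lies in $N_1\cup N_2$, so it contains a point $o\in N_1\cap N_2$. By convexity of $N_1$, the curve stays in $E_1\cap E_2$ up to $o$. This proves the claim.

The resulting branch over $N_1\cap N_2$ lies below the branch defined by $E_i$, which represents $y_i$. So it gives an element of $Y(N_1\cap N_2)$ mapping to both $y_1$ and $y_2$. Thus $Y$ has supports.

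Finally, let $O\subseteq N$ be a Cauchy past region. We already know that $Y(O)\to Y(N)$ is injective. It is surjective because every sheet is $O$-based.
\end{proof}

Starting from $X$, apply $T^+$ and $T^-$ alternately, and let $X_\infty$ be the colimit of the resulting sequence.

\begin{thm}\label{thm:cat}
If $X$ has supports, then its $\Sr$-localization among functors to spaces is $X_\infty$, and it is set-valued. Consequently, $\lambda\colon\Loc\to\Z$ is an $\infty$-categorical localization.
\end{thm}
\begin{proof}
By Proposition \ref{prop:step} and its time reverse, all terms of the sequence are set-valued, and $X_\infty$ inverts $\Sr^+$ and $\Sr^-$. A Cauchy morphism $M\to N$ factors through $J_N^-(M)$ as a map in $\Sr^-$ followed by a map in $\Sr^+$. So $X_\infty$ inverts $\Sr$, and Lemma \ref{lem:T} identifies it with the localization of $X$. For $X=\Loc(U,-)$, this localization is the functor of mapping spaces out of $U$ in the $\infty$-categorical localization of $\Loc$.
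\end{proof}

\section{Time-slice localization of the operad}\label{s:op}

\subsection{A resolution of free theories}

The faces of the permutohedron on $\{1,\dots,n\}$ correspond to ordered partitions $(B_1,\dots,B_r)$. Such a face has dimension $n-r$, and its subfaces are its refinements. Write $U_B=\bigsqcup_{i\in B}U_i$.

\begin{defn}
For $\D=\Loc$ or $\Z$, let $\K_\D(\ul U;N)$ be the cellular chain complex of the permutohedron with coefficients $\kk[\prod_s\D(U_{B_s},N)]$ on the face $(B_1,\dots,B_r)$. The maps towards subfaces are given by restriction. Define $\K^\perp_\D(\ul U;N)$ in the same way, replacing $\D(U_B,N)$ by the set $\D^\perp(B)$ of pairwise orthogonal tuples in $\prod_{i\in B}\D(U_i,N)$.
\end{defn}

Restriction to the $U_i$ gives maps
\begin{equation}\label{eq:flag}
\D(U_B,N)\longrightarrow\D^\perp(B),
\end{equation}
and hence a map $\K_\D\to\K_\D^\perp$. For $\D=\Loc$, these are isomorphisms.

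\begin{lem}\label{lem:perm}
The homology of $\K^\perp_\D(\ul U;N)$ is $\kk\Op_\D(\ul U;N)$, concentrated in degree $0$.
\end{lem}
\begin{proof}
The complex splits over the tuples $(f_i)\in\prod_i\D(U_i,N)$. Each summand is the chain complex of the union of those faces whose blocks are pairwise orthogonal. Faces are dual to the cones of the braid arrangement in $\RR^n$. The selected ones are dual to the cones avoiding all hyperplanes $t_i=t_j$ with $f_i\not\perp f_j$, so their union is a deformation retract of the complement of these hyperplanes. The components of this complement are convex. They correspond to total orders up to exchanging adjacent orthogonal entries.
\end{proof}

Let $\V$ have zero differential. Define $\Omega_\D(\V)$ by the formula for $\F_\D(\V)$, with $\K_\D$ in place of $\kk\Op_\D$. Concatenation of ordered partitions makes it a functor from $\D$ to dg algebras, with a natural map $\Omega_\D(\V)\to\F_\D(\V)$. For $\D=\Loc$ this map is a weak equivalence, by Lemma \ref{lem:perm} and because $\kk$ has characteristic $0$.

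As a graded algebra, $\Omega_\D(\V)$ is free on the partitions with one block. The generators of arity $n$ form a direct summand of a sum of shifts of functors $\kk\D(U_1\sqcup\dots\sqcup U_n,-)$, and their differentials involve only generators of lower arity. Hence $\Omega_\D(\V)$ is projectively cofibrant as a diagram of dg algebras. The same description shows that the left Kan extension $\lambda_!$ of such diagrams satisfies
\begin{equation}\label{eq:kan}
\lambda_!\Omega_\Loc(\V)\cong\Omega_\Z(\V).
\end{equation}

\subsection{The localized operad}

\begin{thm}\label{thm:operad}
There is a natural equivalence $L\F(\V)\simeq\lambda^*\Omega_\Z(\V)$ of diagrams of dg algebras, under which $\kappa_{\F(\V)}$ becomes the map $\Omega_\Z(\V)\to\F_\Z(\V)$. In particular,
$$H_*(\LO(\ul U;N);\kk)\cong H_*(\K_\Z(\ul U;N)).$$
\end{thm}
\begin{proof}
Let $u$ be the forgetful functor from $\mathcal Q$ to the $\infty$-category of diagrams of dg algebras on $\Loc$. It preserves sifted colimits. Let $L'$ be the localization of such diagrams at $\Sr$. By Theorem \ref{thm:cat} we have $L'=\lambda^*\LL\lambda_!$, so \eqref{eq:kan} gives
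\begin{equation}\label{eq:Lprime}
L'u\F(\V)\simeq\lambda^*\Omega_\Z(\V).
\end{equation}

We show that $uL\simeq L'u$. Let $\mathcal E$ be the class of maps $\phi$ in $\mathcal Q$ such that $L'u(\phi\sqcup\mathrm{id}_\B)$ is an equivalence for every $\B$. It contains the equivalences and satisfies two-out-of-three. In the arrow category it is closed under finite coproducts and sifted colimits, hence under all colimits. It is therefore also closed under cobase change, that is, it is strongly saturated.

The class $\mathcal E$ contains the maps $\F(\kk[r]_{U'})\to\F(\kk[r]_U)$ of Theorem \ref{thm:carmona}. Indeed, by sifted colimits it suffices to test with $\B=\F(\V)$. By \eqref{eq:Lprime} we then obtain the map
$$\Omega_\Z(\kk[r]_{U'}\oplus\V)\longrightarrow\Omega_\Z(\kk[r]_U\oplus\V),$$
which is an isomorphism because $U\to U'$ is invertible in $\Z$. By \cite[Proposition 5.5.4.15]{HTT}, $\mathcal E$ contains $\A\to L\A$ for every $\A$. Since $uL\A$ is $L'$-local, we get $uL\A\simeq L'u\A$.

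This proves the first claim. The description of $\kappa$ follows from the universal property of $L'$, since both maps extend $\F(\V)\to\lambda^*\F_\Z(\V)$.

For the last claim take $\V=\bigoplus_i\kk[0]_{U_i}$. By Theorem \ref{thm:carmona}, $L\F(\V)$ is the free $\LO$-algebra on $\V$. Rescale the generators by $(\kk^\times)^n$ and compare the parts of the homology of weight $(1,\dots,1)$.
\end{proof}

\begin{cor}\label{cor:crit}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The map $\LO\to\Op_\Z$ induces a Quillen equivalence.
\item[(ii)] Every theory satisfying the homotopy time-slice axiom is strictifiable.
\item[(iii)] For $\D=\Z$, all the maps \eqref{eq:flag} are bijective.
\end{enumerate}
If \eqref{eq:flag} is not bijective for $(U_1,\dots,U_n;N)$, then $L\F(\bigoplus_i\kk[0]_{U_i})$ is not strictifiable.
\end{cor}
\begin{proof}
Under (iii), Lemma \ref{lem:perm} and Theorem \ref{thm:operad} show that $\kappa$ is an equivalence on free theories, and hence on all theories. As $\lambda^*$ is conservative, this gives (i). Clearly (i) implies (ii). It remains to prove the last assertion.

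Choose a minimal subtuple $\ul U'$ for which \eqref{eq:flag} is not bijective; it has at least two entries. The map $\K_\Z(\ul U';N)\to\K_\Z^\perp(\ul U';N)$ is an isomorphism in every degree except the top one, so it is not a quasi-isomorphism. It is bijective in degree $0$ and, by the description of orthogonality in $\Z$, surjective in degree $1$. Thus it is an isomorphism on $H_0$. By Lemma \ref{lem:perm}, $\K_\Z(\ul U';N)$ has homology in some positive degree. So does $\A=L\F(\V)$, where $\V=\bigoplus_i\kk[0]_{U_i}$.

Suppose that $\A\simeq\lambda^*\B$. By adjunction, $\F(\V)\to\A$ factors through $\lambda^*\F_\Z(\V)$. By the universal property of $L$, so does the identity of $\A$. This is impossible, since $\F_\Z(\V)$ is concentrated in degree $0$.
\end{proof}

\section{Additive field theories}\label{s:add}

A functor on $\Loc$ with values in sets, respectively complexes, is \emph{additive} if the filtered colimit of its values on the regions $W\Subset M$ maps bijectively, respectively quasi-isomorphically, to its value on $M$. For a non-empty compact subset $K$ of a spacetime, put
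$$h_K=\colim_{W\supseteq K}\Loc(W,-),$$
where $W$ runs over the regions containing $K$. This functor is additive and has supports. We first verify condition (iii) of Corollary \ref{cor:crit} for such germs.

\subsection{Orthogonality of compact germs}

Consider set-valued functors $X^I$, for $\emptyset\neq I\subseteq\{1,\dots,n\}$, with compatible restriction maps $X^I\to X^J$ for $J\subseteq I$. The \emph{components} of an element of $X^I$ are its images in the $X^i$, $i\in I$. Call the family \emph{good} if each $X^I$ is additive and has supports, and the following hold.
\begin{enumerate}
\item[(a)] An element of $X^I(M)$ comes from a region $O$ whenever all its components do.
\item[(b)] The map $X^I\to\prod_{i\in I}X^i$ is injective.
\item[(c)] A tuple $(x_i)_{i\in I}$ lies in $X^I$ whenever each pair $(x_i,x_j)$, $i\neq j$, lies in $X^{\{i,j\}}$.
\end{enumerate}
Given $K_1,\dots,K_n$, the functors $X^I=h_{\bigsqcup_{i\in I}K_i}$ form a good family.

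\begin{prop}\label{prop:good}
If $(X^I)$ is good, so are $(T^+X^I)$ and $(T^-X^I)$.
\end{prop}
\begin{proof}
It suffices to treat $Y^I=T^+X^I$. These functors have supports by Proposition \ref{prop:step}.

\emph{Additivity.} An element of $Y^I(N)$ lies in $X^I(W)$ for some $W\Subset R$ in a sheet $R$. Choose a Cauchy surface $\Sigma\subseteq R\cap N$ of $R$, and a region $O\Subset N$ containing the compact sets $J^-(\overline W)\cap\Sigma$ and $\overline W\cap J^-(\Sigma)$. Then $(R\cap O)\cup(J^-(W)\cap I^+_R(\Sigma))$ is $O$-based and contains $W$. By Lemma \ref{lem:based}, the element comes from $O$.

\emph{Condition} (a). Let $y\in X^I(R)\subseteq Y^I(N)$, and suppose that its components $y_i$ come from $O\subseteq N$. Represent $y_i$ on a branch $(P_i\supseteq A_i\to O)$ which is complete over $O$. By additivity, $y_i\in X^i(W_i)$ for some $W_i\Subset P_i$. By \eqref{eq:cap}, $y_i\in X^i(R_i)$ for the sheet $R_i=R\cap J^-(W_i)$.

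Choose a Cauchy surface $\Sigma_i\subseteq A_i$ of $P_i$. The set $C_i=J^-(\overline W_i)\cap\Sigma_i$ is a compact subset of $O$, so
$$B=N\setminus\bigcup_iJ^+_N(C_i)$$
is a past region of $N$. By convexity of $O$, it contains $J_N^-(O)\setminus O$, and hence $\widehat P_i\setminus P_i$.

We claim that $R'=B\cup\bigcup_iR_i$ is Hausdorff. Two points which both lie in $R$, or both in $N$, can be separated. It remains to separate $B$ from a point of $R_i\setminus N$. Such a point lies in the open set $G_i=I^+_{P_i}(\Sigma_i)\cap J^-(W_i)$. From any point of $G_i\cap N$, a past-directed curve reaches $C_i$ inside $N$. So $G_i\cap B=\emptyset$, and the claim follows.

Thus $R'$ is a sheet. Condition (a) for $X^I$ in $R$ gives $y\in X^I(\bigcup_iR_i)\subseteq X^I(R')$. Lemma \ref{lem:trim} gives $y_i\in X^i(P_i')$, where $P_i'=P_i\cap(R_i\cup B)\subseteq R'$. The set $E=(R'\cap O)\cup\bigcup_iP_i'$ is $O$-based, and (a) for $X^I$ in $R'$ gives $y\in X^I(E)$. Hence $y$ comes from $O$.

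\emph{Condition} (b). Let $y\in X^I(R)$ and $y'\in X^I(R')$ have the same components. These come from $R\cap R'$ by \eqref{eq:cap}. By (a) for $X^I$, so do $y$ and $y'$. They agree by (b) for $X^I$.

\emph{Condition} (c). Suppose that $(y_i,y_j)\in X^{\{i,j\}}(R_{ij})$ for sheets $R_{ij}=R_{ji}$. Put $R_i=\bigcap_{j\neq i}R_{ij}$, so that $y_i\in X^i(R_i)$. Since $R_i\cup R_j\subseteq R_{ij}$, the union $R=\bigcup_iR_i$ is Hausdorff, hence a sheet. By (a), $(y_i,y_j)\in X^{\{i,j\}}(R_i\cup R_j)\subseteq X^{\{i,j\}}(R)$. Now apply (c) for $X^I$ in $R$.
\end{proof}

\begin{cor}\label{cor:germ}
For non-empty compact sets $K_1,\dots,K_n$, the map $\K_\Z(\ul W;N)\to\K^\perp_\Z(\ul W;N)$ becomes an isomorphism in the colimit over the regions $W_i\supseteq K_i$.
\end{cor}
\begin{proof}
Conditions (b) and (c) pass to filtered colimits, so they hold for the functors $X^I_\infty$ associated to $X^I=h_{\bigsqcup_{i\in I}K_i}$. By Theorem \ref{thm:cat}, $X^I_\infty=\colim_{\ul W}\Z(W_I,-)$. This says that \eqref{eq:flag} is bijective in the colimit.
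\end{proof}

\subsection{Strictification}

\begin{thm}\label{thm:add}
The map $\kappa_\A$ is an equivalence for every additive theory $\A$. Hence $\lambda^*$ induces an equivalence from the $\infty$-category of additive theories over $\Z$ to that of additive theories over $\Loc$ satisfying the homotopy time-slice axiom.
\end{thm}

Here a theory $\B$ over $\Z$ is called additive if $\lambda^*\B$ is.

\begin{proof}
Let $\mathfrak t^*$ be the forgetful functor from $\mathcal Q$ to the stable $\infty$-category of diagrams of complexes on $\Loc$, and let $\mathfrak t_\sharp$ be its left adjoint. Let $\mathcal A$ be the class of additive theories for which $\kappa$ is an equivalence. It is closed under sifted colimits.

\emph{Step 1.} Let $H=\bigoplus_\alpha\kk h_{K_\alpha}[r_\alpha]$ be a finite sum. Then $\mathfrak t_\sharp H$ is the filtered colimit, over the regions $W_\alpha\supseteq K_\alpha$, of the free theories $\F(\bigoplus_\alpha\kk[r_\alpha]_{W_\alpha})$. It is additive, since finitely many germs land in a common relatively compact region. Theorem \ref{thm:operad}, Corollary \ref{cor:germ} and Lemma \ref{lem:perm} show that $\kappa$ is an equivalence on it; when an index $\alpha$ is repeated in a tuple, use that diagonals are cofinal. Thus $\mathfrak t_\sharp H\in\mathcal A$.

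\emph{Step 2.} Let $\mathcal T$ be the closure under sifted colimits of the diagrams $H$ of Step 1. Then $\mathfrak t_\sharp\mathcal T\subseteq\mathcal A$. Since the diagrams $H$ are closed under finite sums and shifts, $\mathcal T$ is the localizing subcategory generated by the $\kk h_K$. It is coreflective and consists of additive diagrams.

Every additive diagram lies in $\mathcal T$. Indeed, the cofiber $G$ of its coreflection is additive and right orthogonal to all shifts of all $\kk h_K$. For $W\Subset M$, the map $\Loc(M,-)\to\Loc(W,-)$ factors through $h_{\overline W}$. So $G(W)\to G(M)$ vanishes in homology, and additivity gives $G\simeq0$.

\emph{Step 3.} The functor $\mathfrak t^*$ is conservative and preserves sifted colimits. Hence $\A$ is the geometric realization of the theories $(\mathfrak t_\sharp\mathfrak t^*)^{n+1}\A$. If $\A$ is additive, these lie in $\mathcal A$ by Step 2 and induction on $n$. Therefore $\A\in\mathcal A$.

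In particular, the unit $\A\to\lambda^*\LL\lambda_\sharp\A$ is an equivalence when $\A$ is additive and local. The counit is then an equivalence on additive theories over $\Z$, because $\lambda^*$ is conservative.
\end{proof}

The version for connected spacetimes follows by applying \eqref{eq:tensor}.

\section{Strict versus homotopy time-slice axiom}\label{s:fail}

We now show that condition (iii) of Corollary \ref{cor:crit} fails for $m\geq3$. This requires an invariant of morphisms of $\Z$ which detects the points that every representing zigzag must pass through.

\subsection{Geodesics along a zigzag}

Let $\G(M)$ be the set of maximal future-directed timelike geodesics $\gamma\colon I\to M$, where $I\subseteq\RR$ is an open interval of affine parameters. Morphisms act by composition and maximal extension. They act injectively by causal convexity, and Cauchy morphisms act bijectively. So $\G$ is a functor on $\Z$ which sends all morphisms to injections.

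A \emph{germ} in $N$ is a class $g[p]$ of pairs consisting of $g\in\Z(M,N)$ and $p\in M$. We put $g[p]=g'[p']$ if some $\Loc$-morphism $a\colon O\to M'$, defined on a region $O\ni p$ of $M$, satisfies $a(p)=p'$ and $g'a=g|_O$. In that case $p$ and $p'$ have isometric neighbourhoods. The set $\widetilde N$ of germs is a functor on $\Z$. We write $[p]$ for $\mathrm{id}[p]$.

Let $M_0,\dots,M_n=N$ be a zigzag representing $f\in\Z(M_0,N)$, and let $g_k\in\Z(M_k,N)$ be represented by its final part. We say that $M_k$ \emph{contains} the germs $g_k[q]$, $q\in M_k$. A geodesic $\gamma\in\G(M_0)$ has images $\gamma_k\colon I_k\to M_k$, and of two consecutive intervals one contains the other. Given $s\in I_0$ and $s'\in I_n$, choose $s_k\in I_k\cap I_{k+1}$ for $0\leq k<n$, and put $s_{-1}=s$ and $s_n=s'$. Set $\epsilon(a,b)=\mathbf 1_{b\geq0}-\mathbf 1_{a\geq0}$ and
\begin{equation}\label{eq:fox}
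\partial(f,\gamma;s,s')=\sum_{k=0}^n\epsilon(s_{k-1},s_k)\,g_k[\gamma_k(0)]\ \in\mathbb Z[\widetilde N].
\end{equation}
This makes sense, since $0\in I_k$ whenever the $k$-th coefficient is non-zero.

\begin{lem}\label{lem:fox}
The sum \eqref{eq:fox} depends only on $f$, $\gamma$, $s$ and $s'$.
\end{lem}
\begin{proof}
Let $\Phi(M)$ be the set of pairs $(\gamma,c)$, where $\gamma\in\G(M)$ and $c\colon I\to\mathbb Z[\widetilde M]$ satisfies $c(b)-c(a)=\epsilon(a,b)[\gamma(0)]$. Such a function is freely determined by its value at one parameter. Pushing forward and extending therefore makes $\Phi$ a functor on $\Loc$ which inverts $\Sr$, that is, a functor on $\Z$. If $f(\gamma,c)=(\gamma_n,c')$, then \eqref{eq:fox} telescopes to $c'(s')-f(c(s))$.
\end{proof}

\subsection{Four morphisms into Minkowski spacetime}

Let $m\geq3$, and let $\MM=(\RR^m,\eta)$ be Minkowski spacetime, with coordinates $(t,w,y)\in\RR\times\mathbb C\times\RR^{m-3}$. The isometry $\rho(t,w,y)=(-t,\ii w,y)$ has order four and reverses both orientations. Put
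$$w(\theta)=-1-\ii+2e^{-\ii\theta},\qquad\Gamma_0=\{(-1,w(\theta),0):0<\theta\leq1\},\qquad z=(-1,w(0),0).$$
Thus $\Gamma_0$ is a spacelike arc with missing endpoint $z$. Let $\Gamma_i=\rho^i\Gamma_0$ for $i\in\mathbb Z/4$. For $\theta,\vartheta\in[0,1]$ we have
$$|w(\theta)-\ii w(\vartheta)|^2=4+16\sin^2(\theta/2)+16\sin(\theta/2)\cos(\vartheta-\theta/2).$$
This is at least $4$, with equality exactly when $\theta=0$. Since $\Gamma_1$ lies at time $1$, we obtain
\begin{equation}\label{eq:pin}
\Gamma_0\cap J^-(\overline\Gamma_1)=\emptyset,\qquad\text{but}\qquad z\in J^-(q)\ \text{ for every }q\in\Gamma_1.
\end{equation}
As $\operatorname{Re}w(\theta)=2\cos\theta-1>0$, the region
$$D_0=\{t<0,\ \operatorname{Re}w>|t+1|\}\setminus\big(J^+(z)\cup J^-(\overline\Gamma_1)\big)$$
contains $\Gamma_0$. Put $U_0=D_0\cap I^+(\Gamma_0)$. This region is connected, because each $D_0\cap I^+(p)$ with $p\in\Gamma_0$ is connected and those of nearby points overlap.

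Choose a smooth function $\phi$ on $\RR^m$, vanishing outside $U_0$, such that $e^\phi\eta$ is flat on no neighbourhood of any point of $\Gamma_0$. A sum of small bump functions on disjoint balls in $U_0$, accumulating at every point of $\Gamma_0$, will do. The spacetime $\MM_0=(\RR^m,e^\phi\eta)$ has the same causal curves as $\MM$. The flat region $A_0=\RR^m\setminus J^+(\overline\Gamma_0)$ is Cauchy in both, so $\MM_0\leftarrow A_0\to\MM$ defines an isomorphism $\mu_0$ in $\Z$. Give $U_0$ the metric of $\MM_0$ and put $f_0=\mu_0|_{U_0}$.

Transporting these data by $\rho^i$, and keeping the standard orientations, we obtain $D_i$, $U_i$, $\MM_i$, $A_i$, $\mu_i$ and $f_i\in\Z(U_i,\MM)$. Reversing both orientations is an automorphism of $\Loc$, so the configuration is symmetric under $i\mapsto i+1$.

\begin{lem}\label{lem:pair}
The morphisms $f_0,\dots,f_3$ are pairwise orthogonal.
\end{lem}
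\begin{proof}
For $q\in D_0$ we have $z\notin J^-(q)$, so the compact set $J^-(q)\cap J^+(\overline\Gamma_0)$ lies in $D_0$. A past-inextendible causal curve of $D_0$ starting at $q$ must leave this set. Hence $D_0\cap A_0$ is Cauchy in $D_0$, and $f_0$ factors in $\Z$ through the inclusion $(D_0,\eta)\to\MM$. The same holds for each $i$.

The regions $D_0$ and $D_2$ lie in opposite wedges, so $f_0\perp f_2$. Next, $D_0\subseteq A_1$, so the inclusion $D_0\to\MM$ equals $\mu_1|_{D_0}$. Moreover $D_0\perp U_1$ in $\MM_1$, because $U_1\subseteq\{t>0\}\cap J^-(\Gamma_1)$, while $D_0$ lies in $\{t<0\}$ and misses $J^-(\Gamma_1)$. Thus $f_0\perp f_1$. The other pairs follow by symmetry.
\end{proof}

\begin{lem}\label{lem:nojoint}
No morphism $f\in\Z(U_0\sqcup\dots\sqcup U_3,\MM)$ restricts to $f_i$ on every $U_i$.
\end{lem}

The idea is that, by \eqref{eq:pin}, a zigzag must pass through some point of $\Gamma_i$ before it can reach any point of $\Gamma_{i+1}$.

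\begin{proof}
Suppose that such an $f$ is represented by a zigzag $M_0,\dots,M_n$. For $p\in\Gamma_i$ put $\hat p=\mu_i[p]$. This germ is not flat, so it differs from the germs $[q]$ with $q\in\MM$.

Let $\ell$ be a future-directed timelike line in $\MM$ with $\ell(0)=p\in\Gamma_0$. It lies in $A_0$ for negative parameters. The corresponding geodesic of $\MM_0$ therefore also passes through $p$ at parameter $0$, and it lies in $U_0$ for small $s>0$. So $\ell=f\gamma$ for a geodesic $\gamma$ of $U_0$. Computing with the zigzag $U_0\to\MM_0\leftarrow A_0\to\MM$, Lemma \ref{lem:fox} gives
\begin{equation}\label{eq:cross}
\partial(f,\gamma;s,1)=[p]-\hat p.
\end{equation}
In particular, some $M_k$ contains $\hat p$.

Let $l$ be the least index such that $M_l$ contains $\hat q$ for some $q\in\bigcup_i\Gamma_i$. By symmetry, assume that $q\in\Gamma_1$. There are then a region $O\ni q$ of $\MM_1$ and a $\Loc$-morphism $a\colon O\to M_l$ with $g_la=\mu_1|_O$. Choose $r\in O\cap I^+(q)$. It lies in $O'=O\cap A_1$, and $g_la|_{O'}$ is the inclusion $O'\to\MM$. By \eqref{eq:pin} we have $z\ll r$, so $p\ll r$ for some $p\in\Gamma_0$. Take the line $\ell$ with $\ell(0)=p$ and $\ell(1)=r$, and $\gamma$ as above.

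Since $g_l$ is injective on geodesics, $\gamma_l$ is the image under $a$ of the part of $\ell$ in $O'$. Hence $1\in I_l$, and $\partial(g_l,\gamma_l;1,1)=0$ by Lemma \ref{lem:fox} applied to the inclusion $O'\to\MM$. Splitting the $l$-th term of \eqref{eq:fox} at the parameter $1$, we obtain
$$\partial(f,\gamma;s,1)=\sum_{k<l}\epsilon(s_{k-1},s_k)\,g_k[\gamma_k(0)]+\epsilon(s_{l-1},1)\,g_l[\gamma_l(0)].$$
By minimality of $l$, the germ $\hat p$ does not occur in the sum over $k<l$. Also $\epsilon(s_{l-1},1)\geq0$. So the coefficient of $\hat p$ is non-negative, contradicting \eqref{eq:cross}.
\end{proof}

\begin{thm}\label{thm:fail}
For $m\geq3$, the theory $L\F(\bigoplus_{i=0}^3\kk[0]_{U_i})$ satisfies the homotopy time-slice axiom and is not strictifiable. The same holds for its restriction to connected spacetimes.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:pair} and \ref{lem:nojoint}, the map \eqref{eq:flag} is not surjective for $(U_0,\dots,U_3;\MM)$. Apply Corollary \ref{cor:crit}. The $U_i$ are connected and the functor \eqref{eq:tensor} commutes with $L$, so the theory is equivalent to $\iota_\sharp$ of its restriction. This gives the second claim.
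\end{proof}

\section{Time-slice axiom and local-to-global principle}\label{s:dia}

Call a spacetime a \emph{diamond} if it is diffeomorphic to $\RR^m$. The model structure $\Qft^\diamond_{\mathsf h\Sr}(\Loc^\perp)$ of \cite[Section 5.2]{C} lives on $\LO$-algebras. Its fibrations are the projective ones, and its weak equivalences are the maps which are quasi-isomorphisms on diamonds. Restriction to diamonds is a right Quillen functor
$$\mathfrak j^*\colon\Qft^\diamond_{\mathsf h\Sr}(\Loc^\perp)\longrightarrow\Qft_{\mathsf h\Sr_\diamond}(\Loc_\diamond^\perp)$$
which creates weak equivalences. It is therefore a Quillen equivalence if and only if the unit is a weak equivalence on cofibrant objects. Equivalently, restriction between the $\infty$-categories of theories satisfying the homotopy time-slice axiom must have a fully faithful left adjoint.

\begin{prop}\label{prop:notfull}
For $m\geq3$, there are a diamond $U$ and a morphism $f\in\Z(U,\MM)$ which is not represented by any zigzag of diamonds.
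\end{prop}
\begin{proof}
\emph{Construction.} Use coordinates $(t,\mathbf x)$ on $\MM$, with origin $o$ and signature $(-+\dots+)$. Let $M^\flat=\{|t|<|\mathbf x|\}$. For $j\geq1$ put $c_j=4^{-j}e_1$ and $r_j=4^{-j}/2$. The double cones $\{|t|+|\mathbf x-c_j|<r_j\}$ lie in $M^\flat$ and are mutually causally disjoint. The $j$-th one contains the point $p_j=((-1)^{j+1}r_j/4,\,c_j)$. Choose a smooth $\chi_j\geq0$ with compact support $C_j$ in this double cone and equal to $j$ near $p_j$. Let $M$ be the manifold $M^\flat$ with the metric
$$\eta+\sum_j\chi_j\,\omega_j^2,\qquad\omega_j=(x_1-4^{-j})\,dx_2-x_2\,dx_1.$$
Its causal curves are $\eta$-causal, so $M$ is a spacetime with Cauchy surface $\{t=0\}$. Timelike lines through $p_j$ remain geodesics, because $\omega_j$ vanishes on their velocities and they miss the other supports. Near $p_j$ the metric is the product of a flat one with $dr^2+(r^2+jr^4)d\theta^2$, so the scalar curvature at $p_j$ is $-6j$.

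With respect to $\eta$, put $H^+=\bigcup_{j\text{ even}}J^+(C_j)$ and $H^-=\bigcup_{j\text{ odd}}J^-(C_j)$. These sets are disjoint, and their traces on $M^\flat$ are closed. For $q\in M^\flat$, the sets $J^\mp(q)\cap H^\pm$ are compact subsets of $M^\flat$, since they involve only finitely many $j$. So no inextendible causal curve of $M^\flat$ lies in $H^+\cup H^-$. Hence the flat region $M'=M^\flat\setminus(H^+\cup H^-)$ is Cauchy in both $M$ and $M^\flat$.

Let $\mu\in\Z(M,\MM)$ be represented by $M\leftarrow M'\to M^\flat\to\MM$, and put $\hat p_j=\mu[p_j]$. Define
$$U=\{|t|<\operatorname{dist}(\mathbf x,\RR_{\geq0}e_1)\}\subseteq M,\qquad f=\mu|_U.$$
The region $U$ is a diamond, since its Cauchy surface $\{t=0\}$ is a star-shaped open subset of $\RR^{m-1}$.

Call a future-directed timelike vector $v$ \emph{generic} if its spatial part is not a multiple of $e_1$. Then the geodesic $\delta^j(s)=p_j+sv$ of $M$ meets $U$ at time $0$, and $\mu$ sends it to the same line in $\MM$. For even $j$ it meets $\{t=0\}$ at a positive parameter and $M'$ at negative ones. For odd $j$ the signs are reversed. Hence
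\begin{equation}\label{eq:coef}
\hat p_j\text{ has coefficient }(-1)^{j+1}\text{ in }\partial(f,\delta^j;s,s'),
\end{equation}
where $s$ is the parameter at time $0$ and $s'$ is arbitrary.

\emph{A geodesic through $o$.} For any spacetime, evaluating velocity and parameter at a Cauchy surface identifies $\G$ with a bundle with convex fibers over that surface. With this topology, morphisms of $\Z$ act by open embeddings, and $(\gamma,s)\mapsto\gamma(s)$ is continuous on an open domain.

Suppose that $f$ is represented by a zigzag of diamonds $M_0,\dots,M_n$. By \eqref{eq:coef}, there is a least $l$ such that $M_l$ contains some $\hat p_j$, and $l<n$. Then $g_l\G(M_l)$ contains the images under $\mu$ of all geodesics which meet $U$ or pass through $p_j$.

The sphere $\{t=0,\ |\mathbf x|=4^{-j}\}$ lies in $U$ except for the point $(0,c_j)$. Near that point it is swept out by timelike lines through $p_j$. By convexity of the fibers, it lifts to a sphere in $\G(M)$ consisting of such geodesics, and this lift is not null-homotopic. Now $\mu$ identifies $\G(M)$ with the space of timelike lines missing $o$, while $\G(M_l)$ is contractible. Therefore $g_l\G(M_l)$ contains a line through $o$. It is open and invariant under reparametrization, so we may take this line to be $\gamma(s)=sv$ with $v$ generic.

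\emph{The contradiction.} For $k\geq l$, let $\gamma_k\colon I_k\to M_k$ be the geodesic with $g_k\gamma_k=\gamma$. Choose $s_k\in I_k\cap I_{k+1}$ for $l\leq k<n$, and any $s_n$. As $j\to\infty$, the lines $\delta^j$ converge to $\gamma$, so $\delta^j_k\to\gamma_k$ for $k\geq l$. For large $j$ we may thus use these $s_k$ in the sum \eqref{eq:fox} for $\delta^j$.

Take $j$ even if $s_l\geq0$, and odd if $s_l<0$. The terms with $k<l$ do not involve $\hat p_j$. The coefficient of the $l$-th term is zero or has the sign opposite to that in \eqref{eq:coef}. So there is $k>l$ with $\epsilon(s_{k-1},s_k)\neq0$ and $g_k[\delta^j_k(0)]=\hat p_j$. The same $k$ occurs for infinitely many $j$. Then $0\in I_k$, and the points $\delta_k^j(0)$ converge to $\gamma_k(0)$ in $M_k$. But the scalar curvature at these points is $-6j$, which is absurd.
\end{proof}

\begin{thm}\label{thm:diamond}
The functor $\mathfrak j^*$ is a right Quillen equivalence if and only if $m\leq2$.
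\end{thm}
\begin{proof}
Let $m\geq3$, and take $U$ as in Proposition \ref{prop:notfull}. Consider the unit of the adjunction at the free algebra on $\kk[0]_U$, evaluated on $\MM$. On the part of $H_0$ which is linear in the generator, it is the map
$$\kk\big[\Loc_\diamond[\Sr_\diamond^{-1}](U,\MM)\big]\longrightarrow\kk[\Z(U,\MM)].$$
This is not surjective by Proposition \ref{prop:notfull}.

Let $m\leq2$. Denote by $\Loc'$ the full subcategory of spacetimes all of whose components are diamonds. For $m=1$ it is all of $\Loc$. For $m=2$ it consists of the spacetimes whose Cauchy surfaces have no circle component. A Cauchy surface of a region embeds into a Cauchy surface of the ambient spacetime along a timelike flow. Hence, for every morphism $M\to N$, if $N$ lies in $\Loc'$ then so does $M$. For Cauchy morphisms the converse also holds.

We restrict theories satisfying the homotopy time-slice axiom in two steps. Restriction from $\Loc$ to $\Loc'$ has a fully faithful right adjoint, namely extension by the zero algebra. By the previous paragraph this extension is well defined and preserves the homotopy time-slice axiom, and it clearly preserves weak equivalences. A functor with a fully faithful right adjoint has a fully faithful left adjoint whenever the latter exists, as it does here. Restriction from $\Loc'$ to $\Loc_\diamond$ has the fully faithful left adjoint given by formula \eqref{eq:tensor}. The composite of these two left adjoints is fully faithful, as required.
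\end{proof}

\end{document}
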